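\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}

\begin{document}

\title{Primordial black holes crossing neutron stars: the collapse threshold near the maximum mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, in general relativity, the smallest mass $m$ with which a primordial black hole destabilizes a nearly maximum-mass neutron star in a single passage. Simulations of head-on collisions have suggested that a star of mass $M_*$ survives if $m \lesssim 0.05 M_*$, roughly independently of $M_*$. We show that the threshold instead vanishes at the maximum mass, as $m_{\rm crit} \propto (M_{\rm max} - M_*)^{3/4}$. This result is the leading order of an expansion in the mass ratio. It holds for a general barotropic equation of state and for any impact parameter and speed with which the black hole crosses the star, and its coefficient follows from the sequence of static models alone. The mechanism is a compression of the fundamental radial mode, which is of first order in $m$ and which we show cannot vanish. The star then collapses after the black hole has left. For a head-on collision at escape speed with a $\Gamma = 2$ polytrope we find $m_{\rm crit} \simeq 0.19\, M_{\rm max} (1 - M_*/M_{\rm max})^{3/4}$.
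\end{abstract}

\maketitle

\section{Introduction}

If {\em primordial black holes} (PBHs) formed in the early Universe \cite{ZelN67,Haw71}, they could supply some or all of the dark matter (see \cite{CarKSY21} for a review), and some of them would strike neutron stars. A PBH that loses enough energy in such a collision is captured, returns for further passages, and eventually settles inside the star (e.g.~\cite{CapPT13,GenST20,PaperI}). It then consumes its host by accretion (see \cite{EasL19,RicBS21} for simulations).

This sequence of events presumes that the star survives the first passage. By comparing the accretion time with the crossing time, Baumgarte and Shapiro \cite{PaperI} estimated that it does so for black-hole masses $m \lesssim 0.1 M_*$, where $M_*$ is the stellar mass. In \cite{BS}, hereafter BS, they simulated head-on collisions with three $\Gamma = 2$ polytropes lying between 5\% and 15\% below the maximum mass $M_{\rm max}$. They placed the transition to collapse at $m \approx 0.05 M_*$ and found it to be roughly independent of $M_*$. The accretion and drag rates that control this transition have since been computed for stiff equations of state (EOSs) in \cite{EweHBS26}. Other authors have studied the nonradial modes excited by a mass that passes near or through the star (e.g.~\cite{FerGB99,PanL14,DefGTT14}).

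A stable star can also collapse without being accreted, because only a finite energy barrier separates it from an unstable equilibrium with the same rest mass \cite{HarTWW65}. Simulations in spherical symmetry have driven stars over this barrier with imposed velocity fields or scalar-field pulses \cite{Nov01,NobC16} and with phase transitions \cite{BorM26}. At the maximum mass the two equilibria merge in a saddle-node bifurcation. The normal form of this bifurcation, and the resulting scalings of the barrier and the collapse time, are known from Newtonian models of stellar cores and axion stars (e.g.~\cite{PomLCD14,Cha16,Cha20}).

Here we show that a passing PBH pushes the star toward this barrier, and we compute the threshold for crossing it. Our main result is
\begin{equation} \label{main}
m_{\rm crit} = \frac{1}{j} \left( \frac{8 I \beta}{3} \right)^{1/2} \left( \frac{2}{k} \right)^{1/4} (M_{\rm max} - M_*)^{3/4}
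\end{equation}
as $M_* \rightarrow M_{\rm max}$. The positive constants $k$, $\beta$, and $I$ characterize the equilibrium sequence at its maximum, while $j > 0$ also depends on the orbit (see Eqs.~\ref{k_def}, \ref{beta}, \ref{I_max}, and \ref{j}). No fixed mass ratio therefore guarantees survival. Equation (\ref{main}) also describes an outcome not among those found in BS, in which the black hole emerges and the star collapses afterward.

Our method is a matched expansion in $(m/M_*)^{1/3}$. The linear results of Section \ref{sec:linear} are exact at first order in $m$. The nonlinear results are perturbative, with errors estimated by power counting, and we do not claim them as a theorem about the full Einstein-Euler equations. Far from the maximum mass, where accretion decides the outcome, they do not replace the simulations of BS.

We proceed as follows. In Section \ref{sec:setup} we describe the stellar models (Section \ref{sec:models}), find the force that a point mass exerts on their radial modes (Section \ref{sec:linear}), and derive the nonlinear equation for slow motion near the maximum mass (Section \ref{sec:slow}). In Section \ref{sec:results} we combine these to obtain the threshold and the collapse time, estimate the neglected terms, and compare with BS. Section \ref{sec:summary} contains a summary, and Appendix \ref{sec:app} evaluates the coefficients for $\Gamma = 2$. We set $G = c = 1$ throughout.

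\section{Analytical Setup}
\label{sec:setup}

\subsection{Stellar models}
\label{sec:models}

We write a spherically symmetric metric as
\begin{equation}
ds^2 = - e^{2\Phi} dt^2 + e^{2\Lambda} dr^2 + r^2 d\Omega^2,
\end{equation}
where $r$ is the areal radius and $e^{-2\Lambda} = 1 - 2M(t,r)/r$. With primes and dots denoting $\partial_r$ and $\partial_t$, Einstein's equations give
\begin{subequations}
\label{einstein}
\begin{align}
M' & = 4 \pi r^2 \rho_{\rm tot}, \label{ham} \\
\dot M & = - 4 \pi r^2 e^{\Phi - \Lambda} S_{\rm tot}, \label{mom} \\
\Phi' & = e^{2\Lambda} \left( M/r^2 + 4 \pi r T_{\rm tot} \right). \label{lapse}
\end{align}
\end{subequations}
Here $\rho_{\rm tot}$, $S_{\rm tot}$, and $T_{\rm tot}$ are the energy density, radial momentum density, and radial stress measured by observers at fixed $r$.

The star is a nonrotating perfect fluid with rest-mass density $\rho_0$, energy density $\rho$, and pressure $P$. We assume a smooth barotropic EOS with sound speed $a = (dP/d\rho)^{1/2}$ and specific enthalpy $h = (\rho + P)/\rho_0$. The variable $H \equiv \ln h$ then satisfies $dH = dP/(\rho + P)$ and vanishes at the surface $r = R_*$. Near the surface we assume $\rho \propto H^n$ with $n \geq 1$, so that $d\rho/dH = (\rho + P)/a^2$ is bounded. A static star obeys the Oppenheimer-Volkoff (OV) equations, namely (\ref{einstein}) together with $(H + \Phi)' = 0$. For such a star
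\begin{equation} \label{chi}
\chi \equiv \Phi' + \Lambda' = 4 \pi r e^{2\Lambda} (\rho + P).
\end{equation}

We label the static models by $x \equiv \ln (\rho_{0c}/\rho_{0c}^{\rm max})$, where $\rho_{0c}^{\rm max}$ is the central rest-mass density of the maximum-mass star. We assume that the maximum is nondegenerate, so that the total mass along the sequence is
\begin{equation} \label{k_def}
M_{\rm eq}(x) = M_{\rm max} - \frac{k}{2} x^2 + \O(x^3), \qquad k > 0.
\end{equation}
As usual, the stable branch ends at this maximum: the fundamental radial frequency satisfies $\omega_0^2 > 0$ for $x < 0$ and vanishes at $x = 0$ (see \cite{HarTWW65,HadL21}). We also take these stars to be stable against nonradial perturbations. A star with a small mass deficit $\D \equiv M_{\rm max} - M_*$ starts at $x = -x_0$, where to leading order
\begin{equation} \label{x0}
x_0 = (2 \D / k)^{1/2}.
\end{equation}

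\subsection{Radial perturbations}
\label{sec:linear}

\subsubsection{Deriving the pulsation equation}

To first order in $m$ the black hole is a point mass on a geodesic of the stellar spacetime, and it interacts with the fluid only through gravity. Accretion and drag enter at order $m^2$ (see Section \ref{sec:errors}). Let $\E$ and $\ell$ be the energy and angular momentum per unit mass. The radial velocity $v = e^{\Lambda - \Phi} \dot r_p$ of the orbit $r_p(t)$, as measured by static observers, is given by
\begin{equation} \label{v}
v^2 = 1 - \frac{e^{2\Phi}}{\E^2} \left( 1 + \frac{\ell^2}{r^2} \right).
\end{equation}

Since the background is spherical, different multipoles decouple at this order, whatever the shape of the orbit. The radial perturbation is sourced by the angular average of the particle's stress-energy tensor,
\begin{equation} \label{source}
\rho_p = \frac{m \E e^{-\Phi - \Lambda}}{4 \pi r^2}\, \delta(r - r_p), \quad
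S_p = v \rho_p, \quad T_p = v^2 \rho_p.
\end{equation}

We denote Eulerian and Lagrangian perturbations by $\delta$ and $\Delta$, and the radial displacement of the fluid by $\xi$. The fluid's momentum density is $(\rho + P) e^{\Lambda - \Phi} \dot \xi$. Integrating (\ref{mom}) in time, starting when the black hole is far away, gives
\begin{equation} \label{dM}
\delta M = - 4 \pi r^2 (\rho + P) \xi + m \E e^{-\Phi - \Lambda}\, \Theta(r - r_p),
\end{equation}
where $\Theta$ is the step function. Equivalently, since $\delta \Lambda = e^{2\Lambda} \delta M / r$,
\begin{equation} \label{dLambda}
\delta \Lambda = - \chi \xi + \lambda, \qquad
\lambda \equiv \frac{m \E}{r} e^{\Lambda - \Phi}\, \Theta(r - r_p).
\end{equation}
When we insert (\ref{dM}) into (\ref{ham}) the delta functions cancel, leaving
\begin{equation} \label{drho}
\delta \rho = - \frac{1}{r^2} \left[ r^2 (\rho + P) \xi \right]' - (\rho + P) \lambda.
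\end{equation}
In terms of $\zeta \equiv r^2 e^{-\Phi} \xi$, the pressure perturbation $\Delta P = a^2 \Delta \rho$ is then
\begin{equation} \label{DP}
\Delta P = - a^2 (\rho + P) \left( e^{\Phi} \zeta' / r^2 + \lambda \right).
\end{equation}
Equation (\ref{lapse}) yields
\begin{equation} \label{dPhi}
\delta \Phi' = \left( \frac{1}{r} + 2 \Phi' \right) \delta \Lambda + 4 \pi r e^{2\Lambda} (\delta P + T_p).
\end{equation}

We now substitute these expressions into the linearized Euler equation
\begin{align}
(\rho + P) e^{2\Lambda - 2\Phi} \ddot \xi = & - \delta P' - (\delta \rho + \delta P) \Phi' \nonumber \\
& - (\rho + P)\, \delta \Phi'
\end{align}
and multiply by $e^{\Lambda + 2\Phi}$. The result is
\begin{equation} \label{pulsation}
W \ddot \zeta - (\Pi \zeta')' - Q \zeta = \Sigma.
\end{equation}
The terms containing $\xi$ form Chandrasekhar's pulsation operator (see \cite{Cha64} and Chapter 26 of \cite{MTW}), with
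\begin{subequations}
\begin{align}
W & = (\rho + P) e^{3\Lambda + \Phi} / r^2, \\
\Pi & = a^2 (\rho + P) e^{\Lambda + 3\Phi} / r^2, \\
Q & = \frac{\rho + P}{r^2} e^{\Lambda + 3\Phi} \left( \Phi'^2 + \frac{4 \Phi'}{r} - 8 \pi e^{2\Lambda} P \right). \label{Q}
\end{align}
\end{subequations}
The terms containing $\lambda$ and $T_p$ form the source
\begin{align} \label{Sigma}
\Sigma = {} & \left[ e^{\Lambda + 2\Phi} a^2 (\rho + P) \lambda \right]' \nonumber \\
& - e^{\Lambda + 2\Phi} \left[ (\rho + P) \left( \frac{1}{r} + \Phi' \right) \lambda + \chi T_p \right].
\end{align}
It vanishes while the black hole is outside the star, as required by Birkhoff's theorem.

\subsubsection{Determining the force on each mode}

The free modes $\zeta_n$ solve $(\Pi \zeta_n')' + (Q + \omega_n^2 W) \zeta_n = 0$, with $\zeta_n \propto r^3$ at the center and $\Delta P_n = 0$ at the surface. They are orthogonal with weight $W$, and $\zeta_0$ has no nodes \cite{MTW}. From (\ref{dLambda}) and (\ref{dPhi}), with $\delta P = \Delta P + (\rho + P) \Phi' \xi$, their metric perturbations satisfy
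\begin{subequations}
\label{mode_metric}
\begin{align}
\delta \Lambda_n & = - \chi \xi_n, \\
\delta \Phi_n' & = 4 \pi r e^{2\Lambda} \Delta P_n - \chi \left( \frac{1}{r} + \Phi' \right) \xi_n. \label{dPhi_n}
\end{align}
\end{subequations}
We normalize the time coordinate so that $\delta \Phi_n = 0$ for $r \geq R_*$.

Expanding $\zeta = \sum_n q_n(t) \zeta_n(r)$ turns (\ref{pulsation}) into
\begin{equation} \label{oscillator}
I_n \left( \ddot q_n + \omega_n^2 q_n \right) = F_n(t),
\end{equation}
where
\begin{equation} \label{I_n}
I_n = 4 \pi \int_0^{R_*} (\rho + P) e^{3\Lambda - \Phi} r^2 \xi_n^2 \, dr
\end{equation}
and $F_n = 4 \pi \int \zeta_n \Sigma \, dr$. We integrate the first term of (\ref{Sigma}) by parts, which produces no boundary terms. Using (\ref{DP}) for the free mode, we obtain
\begin{align}
F_n = {} & m \E \int_{r_p}^{R_*} \left[ 4 \pi r e^{2\Lambda} \Delta P_n - \chi \left( \frac{1}{r} + \Phi' \right) \xi_n \right] dr \nonumber \\
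& - m \E v^2 (\chi \xi_n) \big|_{r_p}.
\end{align}
The integrand is precisely $\delta \Phi_n'$, and hence
\begin{equation} \label{force}
F_n(t) = m \E \left( v^2\, \delta \Lambda_n - \delta \Phi_n \right) \Big|_{r = r_p(t)}.
\end{equation}
As a check, this equals $(m/2)\, \delta g_{ab} u^a u^b / u^t$, the change that the mode induces in the particle's Lagrangian.

\subsubsection{The sign of the force}
\label{sec:sign}

We next show that the force on the fundamental mode never changes sign. Assume $\omega_0^2 \geq 0$ and choose $\xi_0 < 0$, so that positive $q_0$ describes a contraction.

By (\ref{lapse}) we have $4 \Phi'/r \geq 16 \pi e^{2\Lambda} P$, and so $Q > 0$ inside the star. Therefore
\begin{equation}
(\Pi \zeta_0')' = - (Q + \omega_0^2 W) \zeta_0 > 0.
\end{equation}
The function $\Pi \zeta_0' = - e^{\Lambda + 2\Phi} \Delta P_0$ thus increases outward. Since it vanishes at the surface, $\Delta P_0 > 0$ throughout the interior, including the center. It also follows that $\zeta_0' < 0$, so that $\xi_0(R_*) < 0$.

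Both terms in (\ref{dPhi_n}) are now positive. Integrating inward from $\delta \Phi_0(R_*) = 0$ we find
\begin{equation} \label{signs}
\delta \Phi_0 < 0, \qquad \delta \Lambda_0 > 0 \qquad (0 < r < R_*).
\end{equation}
By (\ref{force}), $F_0 > 0$ whenever the black hole is inside the star. Contributions from different parts of the orbit cannot cancel, for any EOS, speed, or impact parameter. From now on we normalize the mode so that $\Delta \rho_0 / \rho_0 = 1$ at the center.

\subsubsection{The marginal mode}

At the maximum mass the fundamental mode can be found by differentiating the static models. We define $y \equiv \partial_x H$ and $z \equiv \partial_x M$, taken at fixed $r$ and at $x = 0$. Differentiating the OV equations gives
\begin{subequations}
\label{tangent}
\begin{align}
z' & = 4 \pi r^2 \frac{d\rho}{dH}\, y, \label{z_eq} \\
y' & = - \left( \frac{1}{r} + 2 \Phi' \right) \frac{z}{r - 2M} - \chi y, \label{y_eq}
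\end{align}
\end{subequations}
with $y(0) = a_c^2$ and $z(0) = 0$. Because the mass is stationary, $z(R_*) = 0$. The displacement
\begin{equation} \label{xi0}
\xi_0 = - \frac{z}{4 \pi r^2 (\rho + P)}
\end{equation}
is then finite at the surface, where (\ref{z_eq}) and $H' = -\Phi'$ give $\xi_0 = y / \Phi' = dR_*/dx$. It reproduces $\delta M = z$ in (\ref{dM}) and solves the static linearized equations. It is therefore the zero-frequency mode, which is the fundamental mode, in the normalization chosen above.

We define
\begin{equation} \label{beta}
\beta \equiv - y(R_*) = - \frac{M_*}{R_* (R_* - 2 M_*)} \frac{dR_*}{dx},
\end{equation}
which is positive because $\xi_0(R_*) < 0$. Since $H + \Phi$ is independent of $r$ in every static model, the metric perturbations are
\begin{equation} \label{marginal_metric}
\delta \Phi_0 = - \beta - y, \qquad \delta \Lambda_0 = \frac{z}{r - 2M}.
\end{equation}
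The inertia (\ref{I_n}) becomes
\begin{equation} \label{I_max}
I \equiv I_0 = \int_0^{R_*} \frac{e^{3\Lambda - \Phi} z^2}{4 \pi r^2 (\rho + P)}\, dr.
\end{equation}

\subsection{Slow evolution}
\label{sec:slow}

Near the maximum mass the restoring force on the fundamental mode is weak, and nonlinear terms matter even at small amplitude. We introduce a small parameter $\epsilon$ and consider spherical motion with
\begin{equation} \label{ordering}
x = \O(\epsilon^2), \qquad \D = \O(\epsilon^4), \qquad \partial_t = \O(\epsilon),
\end{equation}
in units of $M_{\rm max}$. Here $x(t)$ is defined by the instantaneous central density.

The exact Euler equation for a barotropic fluid with four-velocity $u^a$ is $u^a [\nabla_a (h u_b) - \nabla_b (h u_a)] = 0$. In spherical symmetry it reduces to
\begin{equation} \label{euler}
\partial_t (h u_r) = \partial_r (h u_t) = - \partial_r \left( h \gamma e^{\Phi} \right),
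\end{equation}
where $\gamma$ is the Lorentz factor relative to observers at fixed $r$. The fluid velocity is $\O(\epsilon^3)$. Up to terms of order $\epsilon^6$ we may therefore set $\gamma = 1$, $\rho_{\rm tot} = \rho$, and $T_{\rm tot} = P$. At each instant the star then obeys the OV equations, except that $(H + \Phi)' = 0$ acquires an inertial term of order $\epsilon^4$.

We compare the star with the static model that has the same central density, writing
\begin{equation}
H = H_{\rm OV}(r;x) + \hat y, \qquad M = M_{\rm OV}(r;x) + \hat z.
\end{equation}
The corrections vanish at the center and are sourced only by the inertial term. They are therefore $\O(\epsilon^4)$, and we may treat them linearly. To leading order $\dot M = z \dot x$, so that (\ref{mom}) and (\ref{xi0}) give the fluid velocity $dr/dt = \xi_0 \dot x$, or $u_r = e^{2\Lambda - \Phi} \xi_0 \dot x$. Equation (\ref{euler}) becomes
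\begin{equation}
(H + \Phi)' = - f, \qquad f \equiv e^{2\Lambda - 2\Phi} \xi_0\, \ddot x.
\end{equation}
With errors of order $\epsilon^6$ we may evaluate the coefficients of the linear equations at $x = 0$, which yields
\begin{subequations}
\label{hat}
\begin{align}
\hat z' & = 4 \pi r^2 \frac{d\rho}{dH}\, \hat y, \\
\hat y' & = - \left( \frac{1}{r} + 2 \Phi' \right) \frac{\hat z}{r - 2M} - \chi \hat y - f.
\end{align}
\end{subequations}

Combining (\ref{tangent}) and (\ref{hat}), and using $\chi = (\Phi + \Lambda)'$, we obtain the identity
\begin{equation} \label{wronskian}
\left[ e^{\Phi + \Lambda} (z \hat y - y \hat z) \right]' = - e^{\Phi + \Lambda} z f.
\end{equation}
We integrate it from the center to the surface. By (\ref{xi0}) and (\ref{I_max}) the right-hand side gives $I \ddot x$. At the surface we have $e^{\Phi + \Lambda} = 1$, $z = 0$, and $y = -\beta$. Moreover, $\hat z$ there is the difference between the star's conserved mass $M_*$ and the mass $M_{\rm eq}(x)$ of the comparison model. Thus
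\begin{equation} \label{normal_form}
I \ddot x = \beta \left[ M_* - M_{\rm eq}(x) \right] = \frac{\beta k}{2} \left( x^2 - x_0^2 \right),
\end{equation}
up to terms of order $\epsilon^6$. This is the saddle-node normal form (compare \cite{PomLCD14,Cha16}), with all of its coefficients determined in general relativity.

Small oscillations about the stable equilibrium $x = -x_0$ have frequency
\begin{equation} \label{omega0}
\omega_0 = (\beta k x_0 / I)^{1/2} = \O(\epsilon),
\end{equation}
consistent with (\ref{ordering}). The unstable equilibrium at $x = x_0$ lies at the top of a barrier of height
\begin{equation} \label{barrier}
U = \frac{2}{3} \beta k x_0^3 = \frac{4 \beta}{3} \left( \frac{2}{k} \right)^{1/2} \D^{3/2}.
\end{equation}

We can check (\ref{barrier}) independently. Along the sequence, $dM_{\rm eq} = \mu \, dM_0$, where $M_0$ is the rest mass and $\mu = (1 - 2M_*/R_*)^{1/2}$ \cite{HarTWW65}. At the maximum, (\ref{beta}) shows that $d \ln \mu / dx = - \beta$. Integrating by parts, the mass difference between the unstable and stable stars of equal rest mass is $\int \mu \, dM_0 \simeq \beta \int_{-x_0}^{x_0} (M_{\rm eq} - M_*) \, dx$, which is $U$.

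\section{Results}
\label{sec:results}

We now fix the EOS and an orbit with $\E \geq 1$ that crosses the star in a time comparable to the dynamical timescale $t_0 = (R_*^3/M_*)^{1/2}$. We choose
\begin{equation}
\epsilon = (m / M_*)^{1/3}
\end{equation}
and take $\D = \O(\epsilon^4)$. The problem then has two stages: a linear transit (Section \ref{sec:transit}), and a nonlinear evolution that lasts for a time of order $t_0/\epsilon$ (Section \ref{sec:late}).

\subsection{Initial transit}
\label{sec:transit}

Let the black hole reach its pericenter $r_0$ at $t = 0$, so that $F_0(t)$ is even in $t$. After the black hole has emerged, the solution of (\ref{oscillator}) is
\begin{equation} \label{q0}
q_0 = \frac{\sin \omega_0 t}{I_0 \omega_0} \int F_0(t') \cos \omega_0 t' \, dt'.
\end{equation}
With relative errors of order $\epsilon^2$ we may replace the cosine by unity, and the fundamental mode by the marginal mode. The transit therefore acts as an impulse $\int F_0 \, dt = m j$. Using (\ref{force}) and $dt = e^{\Lambda - \Phi} dr / v$ we find
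\begin{equation} \label{j}
j = 2 \E \int_{r_0}^{R_*} e^{\Lambda - \Phi} \left( |v|\, \delta \Lambda_0 - \frac{\delta \Phi_0}{|v|} \right) dr,
\end{equation}
where $v$, $\delta \Lambda_0$, and $\delta \Phi_0$ are given by (\ref{v}) and (\ref{marginal_metric}). By (\ref{signs}), $j > 0$ for every orbit that enters the star.

This expression has a simple interpretation. The radial component of the black hole's four-velocity is $|u_r| = \E e^{\Lambda - \Phi} |v|$, and (\ref{v}) gives $\partial_x |v| = - (1 - v^2)\, \delta \Phi_0 / |v|$. Hence, for any fixed $r_1 > R_*$,
\begin{equation} \label{action}
j = \frac{\partial}{\partial x} \left( 2 \int_{r_0}^{r_1} |u_r| \, dr \right)_{\E,\, \ell}.
\end{equation}
The impulse per unit mass is the derivative of the orbit's radial action along the stellar sequence.

In our normalization the fundamental mode gives $x = - x_0 + q_0$. Matching (\ref{q0}) to the solution of (\ref{normal_form}) for $t_0 \ll t \ll t_0/\epsilon$ fixes the initial data
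\begin{equation} \label{initial}
x(0) = - x_0, \qquad \dot x(0) = m j / I.
\end{equation}
In particular $\dot x = \O(\epsilon^3)$, in agreement with (\ref{ordering}). Equation (\ref{dM}) shows that the transit leaves $M_*$ unchanged at first order in $m$.

\subsection{Late evolution}
\label{sec:late}

With the data (\ref{initial}), the first integral of (\ref{normal_form}) is
\begin{equation} \label{first_integral}
\left( \frac{dX}{d\tau} \right)^2 = \frac{1}{3} \left[ (X + 1)^2 (X - 2) + 4 \sigma^2 \right],
\end{equation}
where $X \equiv x / x_0$, $\tau \equiv \omega_0 t$, and
\begin{equation}
\sigma \equiv \frac{m}{m_{\rm crit}}, \qquad m_{\rm crit} \equiv \frac{(2 I U)^{1/2}}{j}.
\end{equation}
The motion starts at $X = -1$ with $dX/d\tau > 0$. The bracket in (\ref{first_integral}) decreases from $4 \sigma^2$ at $X = -1$ to $4 (\sigma^2 - 1)$ at $X = 1$, and increases thereafter. There are thus three cases.

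For $\sigma < 1$ the bracket has one zero in $(-2,-1)$ and another in $(-1,1)$. The star oscillates between them and survives the passage.

For $\sigma = 1$ the solution is
\begin{equation}
X = 1 - \frac{3}{\cosh^2 [(\tau + \tau_0)/2]}, \qquad \cosh^2 \frac{\tau_0}{2} = \frac{3}{2},
\end{equation}
which approaches the unstable equilibrium.

For $\sigma > 1$ the bracket is positive for all $X \geq -1$. The star passes the unstable equilibrium, and its contraction then accelerates until $x$ is no longer small. We refer to this runaway as collapse. Our expansion cannot follow it to the formation of a horizon, but that is the outcome of simulations in which polytropes are driven inward past the unstable equilibrium \cite{Nov01,RadRK10,NobC16}.

The threshold is therefore $m_{\rm crit}$, and inserting (\ref{barrier}) yields Eq.~(\ref{main}). Equivalently, a black hole of any small mass $m$ destabilizes all stars with
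\begin{equation}
M_{\rm max} - M_* < \left( \frac{3 j^2}{8 I \beta} \right)^{2/3} \left( \frac{k}{2} \right)^{1/3} m^{4/3}.
\end{equation}

For $\sigma > 1$ the solution of (\ref{first_integral}) diverges at the time
\begin{equation} \label{t_coll}
t_{\rm coll} = \frac{\sqrt{3}}{\omega_0} \int_{-1}^{\infty} \frac{dX}{[(X+1)^2 (X-2) + 4 \sigma^2]^{1/2}}.
\end{equation}
This is the collapse time to leading order, because $x$ is of order unity only during a final interval of order $t_0$. As $\sigma \rightarrow 1$ the integral is dominated by $X \simeq 1$, and
\begin{equation}
\omega_0 t_{\rm coll} = - \ln (\sigma - 1) + \O(1),
\end{equation}
which is the type I critical scaling found numerically for other perturbations \cite{RadRK10,NobC16}. For $\sigma \gg 1$ we use $\int_0^\infty (1 + s^3)^{-1/2} ds \simeq 2.80$ to obtain
\begin{equation} \label{t_large}
t_{\rm coll} \simeq 2.80 \left( \frac{3 I^2}{\beta k j m} \right)^{1/3}.
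\end{equation}
In all cases the collapse takes a time of at least order $t_0/\epsilon$, and so occurs well after the black hole has left the star.

\subsection{Neglected effects}
\label{sec:errors}

The terms retained in (\ref{normal_form}) are of order $\epsilon^4$, and the velocity (\ref{initial}) is of order $\epsilon^3$. We now compare the omitted effects with these, abbreviating $L \equiv \ln (M_*/m)$.

{\em Accretion and drag.} The flow is nonlinear within the accretion radius, which is proportional to $m$. The accretion rate scales as $m^2$, and the drag at most as $m^2 L$ (see \cite{PetSST89,PaperI,EweHBS26}). The energy left in stellar oscillations, including surface waves, also scales at most as $m^2 L$ (compare \cite{PanL14,DefGTT14}). We take these scalings from the literature. One transit thus exchanges mass and energy of order $E_{\rm ex} = \O(\epsilon^6 L)$. This changes $M_*$ in (\ref{normal_form}) by a fraction $\epsilon^2 L$ of $\D$. It changes the black hole's mass and orbit, and hence the impulse, by a fraction $\epsilon^3 L$.

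{\em Overtones, nonradial motion, and heat.} At linear order the other modes do not couple to the fundamental radial mode. Their products with the slow motion are $\O(\epsilon^5)$. For nonradial modes these products vanish in the angular average. For overtones they oscillate on the timescale $t_0$, and so change $\dot x$ only by $\O(\epsilon^5)$. Terms quadratic in these modes, together with the heat and motion in the wake, act as an additional energy density and stress whose volume integrals are $\O(E_{\rm ex})$. They enter the integral of (\ref{wronskian}) weighted by the smooth marginal mode and its derivatives, and therefore add a force of order $\epsilon^6 L$.

{\em The departing black hole.} Once outside, the black hole exerts no linear force on the radial modes. Its monopole field rescales the star's time coordinate by $\O(m)$, its dipole field moves the star as a whole, and its tidal field contributes to the nonradial motion just discussed. If it is captured, its binding energy per unit mass is at most $\O(\epsilon^3 L)$. By Kepler's law it returns only after a time of at least order $(\epsilon^3 L)^{-3/2} t_0$, which is much longer than $t_0/\epsilon$.

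All of these effects are smaller than the leading terms by at least a factor $\epsilon^2 L$. The relative error in (\ref{main}) is therefore of order
\begin{equation} \label{error}
(\D / M_{\rm max})^{1/2} \ln (M_{\rm max} / \D).
\end{equation}
The leading term itself requires only $E_{\rm ex} \ll m^{4/3}$, and so does not depend on the details of the accretion flow.

\subsection{Polytropes}
\label{sec:polytropes}

We now specialize to the setting of BS, namely the EOS $P = \kappa \rho_0^2$ and a head-on collision at escape speed ($\E = 1$, $\ell = 0$). In units with $\kappa = 1$ the maximum mass is $M_{\rm max} = 0.1637$, and Appendix \ref{sec:app} gives the approximate values
\begin{equation} \label{values}
\beta \simeq 0.108, \quad I \simeq 0.013, \quad j \simeq 1.21, \quad k \simeq 0.056.
\end{equation}
Equation (\ref{main}) becomes
\begin{equation} \label{gamma2}
m_{\rm crit} \simeq 0.19\, M_{\rm max} \left( 1 - \frac{M_*}{M_{\rm max}} \right)^{3/4},
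\end{equation}
and (\ref{t_large}) gives $t_{\rm coll} \simeq 1.3\, t_0 (M_*/m)^{1/3}$. For stars 1\% and 0.1\% below the maximum mass we find $m_{\rm crit} / M_* \simeq 0.006$ and $0.001$. These are about eight and fifty times smaller than the value $0.05$ of BS.

Relativistic effects are essential here. The kinetic energy given to the marginal mode is $m^2 j^2 / (2I) \simeq 43\, m^2 / R_*$. For comparison, consider a homologous displacement $\xi = -r/3$ of a Newtonian $\Gamma = 2$ polytrope. In that case $\delta \Phi = - \int_r^{R_*} dM/(3r)$ and $v^2 \geq 2M_*/R_*$, so that $j \leq (2 M_* R_*)^{1/2}/3$, while $I = (1 - 6/\pi^2) M_* R_*^2 / 9$. The energy is then at most $2.6\, m^2 / R_*$.

For models A, B, and C of BS, with $M_* = 0.139$, $0.148$, and $0.156$, Eq.~(\ref{gamma2}) gives $m_{\rm crit} \simeq 0.008$, $0.005$, and $0.003$. BS report that black holes with $m \leq 0.002$ emerge from all three stars without causing collapse, while those with $m \geq 0.005$ accrete them. Every surviving star is thus below our threshold. This is only a consistency check, since these models have $x_0 \gtrsim 0.5$ and the corrections (\ref{error}) are not small.

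A sharper test would use a heavier star. We predict that the lightest black hole considered in BS, $m = 0.001$, destabilizes a star within about 1\% of the maximum mass. A simulation would have to continue for the time (\ref{t_coll}) to see this, because the star is still nearly unperturbed when the black hole emerges.

\section{Summary}
\label{sec:summary}

We have computed the threshold for the collapse of a nearly maximum-mass neutron star that is crossed by a small black hole. At first order in its mass, the black hole drives each radial mode with the force (\ref{force}). For the fundamental mode this force is compressive along the entire path through the star. Near the maximum mass it delivers an energy proportional to $m^2$, while the barrier against collapse is proportional to $(M_{\rm max} - M_*)^{3/2}$. Equating the two gives the threshold (\ref{main}).

The survival limit $m \lesssim 0.05 M_*$ of BS therefore does not extend to the top of the stable branch. There a much lighter black hole destroys the star while accreting almost none of it. The collapse follows a delay of order $(M_*/m)^{1/3}$ dynamical times and does not require capture. If the PBH is captured, the expected remnant is a highly eccentric binary of two black holes. For very light PBHs only a narrow range of stellar masses is affected, so we do not expect a change in existing dark-matter constraints.

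We have assumed a nonrotating star whose perturbations obey the same barotropic EOS as its equilibrium. If the composition is frozen during the oscillation, the marginally stable star lies beyond the maximum mass \cite{GouHG95}. The results (\ref{force}) and (\ref{signs}) still hold with $a$ taken to be the frozen sound speed, but we then expect the threshold to level off at a nonzero value as $M_* \rightarrow M_{\rm max}$. We have not computed that value.

\appendix

\section{Coefficients for $\Gamma = 2$ polytropes}
\label{sec:app}

The values in this appendix were obtained by hand. They are approximate and are used only in Section \ref{sec:polytropes}.

For $\kappa = 1$ we have $h = 1 + 2 \rho_0$, $P = \rho_0^2$, $\rho = \rho_0 + \rho_0^2$, and $d\rho/dH = h^2/2$. The maximum mass occurs at $\rho_{0c} = 0.318$ (e.g.~\cite{NobC16}). Expanding the OV equations and (\ref{tangent}) about the center gives
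\begin{subequations}
\begin{align}
H & \simeq 0.49225 - 1.5132\, r^2 + 1.089\, r^4 + 0.69\, r^6, \\
M/r^3 & \simeq 1.7556 - 5.089\, r^2 + 8.12\, r^4 - 9.2\, r^6, \\
y & \simeq 0.38875 - 2.3604\, r^2 + 2.825\, r^4 + 1.9\, r^6, \\
z/r^3 & \simeq 2.1792 - 11.896\, r^2 + 30.26\, r^4 - 49\, r^6.
\end{align}
\end{subequations}
We use the series up to $r = 0.3$, take four Runge-Kutta steps of size $0.1$, and extrapolate over the remaining interval to $H = 0$. Table \ref{tab:profile} lists the results. The last row provides two checks that were not imposed: it reproduces the known maximum mass $0.1637$, and $z$ returns to zero at the surface. It also gives $R_* \simeq 0.764$ and $\beta \simeq 0.108$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|r|c|c|c}
$r$ & $H$ & $M$ & $y$~~ & $z$ & $dj/dr$ & $dI/dr$ \\
\hline
0 & 0.492 & 0 & 0.389 & 0 & 2.42 & 0 \\
0.1 & 0.477 & 0.0017 & 0.365 & 0.0021 & 2.41 & 0.0002 \\
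0.2 & 0.434 & 0.0125 & 0.299 & 0.0140 & 2.34 & 0.0023 \\
0.3 & 0.365 & 0.0366 & 0.200 & 0.0357 & 2.17 & 0.0103 \\
0.4 & 0.280 & 0.0714 & 0.089 & 0.0564 & 1.83 & 0.0251 \\
0.5 & 0.189 & 0.1092 & $-0.009$ & 0.0637 & 1.29 & 0.0388 \\
0.6 & 0.105 & 0.1411 & $-0.075$ & 0.0519 & 0.66 & 0.0370 \\
0.7 & 0.035 & 0.1602 & $-0.104$ & 0.0238 & 0.18 & 0.0171 \\
0.764 & 0 & 0.1637 & $-0.108$ & 0.0002 & 0 & 0
\end{tabular}
\caption{The maximum-mass $\Gamma = 2$ polytrope and its marginal mode, for $\kappa = 1$. The last two columns are the integrands of (\ref{j}), for $\E = 1$ and $\ell = 0$, and of (\ref{I_max}). The last digit of each entry is uncertain.}
\label{tab:profile}
\end{table}

The integrands follow from the other columns, using (\ref{marginal_metric}) and $e^{\Phi} = \mu\, e^{-H}$ with $\mu \simeq 0.756$. Integrating them gives $j \simeq 1.21$ and $I \simeq 0.013$.

Finally, we estimate $k$ from Table I of BS. Their model C has $\rho_{0c} = 0.190$, or $x = -0.515$, and its rest mass lies $0.0099$ below the maximum. With $dM_{\rm eq} = \mu\, dM_0$ we find
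\begin{equation}
k \simeq \frac{2 \times 0.756 \times 0.0099}{0.515^2} \simeq 0.056.
\end{equation}
Model B similarly gives $0.055$. Since $m_{\rm crit} \propto k^{-1/4}$, this accuracy is sufficient for (\ref{gamma2}).

\end{document}
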